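# On the Secret-Key Capacity of Gaussian Sources with Rate Constrained Interaction

Claude

*Autonomous unpublished manuscript*

*Abstract*— For two terminals that observe correlated Gaussian sequences and communicate in public for any number of rounds, we obtain two results. First, we determine the secret-key capacity at every total communication rate. The result covers vector sources with a degraded eavesdropper, and stationary sources with rational spectra. The capacity is given by water-filling and is achieved by a single message, so interaction does not help. Second, we determine the rate-distortion region of the quadratic Gaussian two-encoder problem with noiseless feedback. Both converses treat the posterior distribution of the sources as the state of a dynamic program. They rest on an entropy power inequality for densities of the form $f(a)g(b)e^{\kappa a^{\mathrm T}b}$, which we prove by driving the posterior to the steady state of a Kalman-Bucy filter.

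*Index Terms*— dynamic programming, entropy power inequality, feedback, Gauss-Markov source, interactive communication, Kalman-Bucy filter, multiterminal source coding, secret-key capacity

## I. INTRODUCTION

We study two terminals, Alice and Bob, that observe correlated Gaussian sequences and wish to agree on a secret key. They talk over a public link, and each message may depend on all earlier ones. When the discussion is free, Maurer [1] and Ahlswede and Csiszár [2] showed that the key capacity is the mutual information between the sources, and that one message suffices.

When the discussion rate is limited, the one-message problem is well understood. Csiszár and Narayan [3] solved it for discrete sources, and Watanabe and Oohama [4] for Gaussian sources. Liu, Cuff and Verdú [5] gave a water-filling formula for product and stationary Gaussian sources.

The interactive problem is harder. Tyagi [6] showed that for some sources interaction lowers the required rate. Liu, Cuff and Verdú [7] characterized the capacity with one auxiliary variable per round, and also by concave envelopes in the manner of Ma and Ishwar [8]. They conjectured that interaction never helps for the binary symmetric source. For Gaussian sources, interaction is known not to improve the slope of the capacity at zero rate [7], [9]. Courtade's strong entropy power inequality [10], applied conditionally on the first message, handles two messages. To our knowledge, the Gaussian capacity at positive rates has remained open for three or more messages. See [11] for a survey.

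This paper makes two contributions:

1) We find the key capacity of Gaussian sources with unrestricted interaction. For a scalar pair with correlation $\rho$ and total discussion rate $R$, it equals the one-message value
$$k_\rho(R)\triangleq\frac12\log\frac{1-\rho^2e^{-2R}}{1-\rho^2}.\tag{1}$$
Vector sources and sources with memory follow by water-filling. The same bound gives the interactive error exponent for testing against independence.

2) We find the rate-distortion region for two separately encoded Gaussian sources when both encoders hear everything the decoder receives. Without feedback, the region is due to Oohama [12] and Wagner, Tavildar and Viswanath [13]. Kaspi and Berger [14] considered encoders that overhear one another, and Prabhakaran, Ramchandran and Tse [15] studied interaction in the related CEO problem.

Our formulation resembles the one that Yang, Kavčić and Tatikonda [16] developed for Gaussian channels with feedback. The posterior distribution is the state of a dynamic program, and the constraint is charged at a shadow price. The optimum is then attained by a Gauss-Markov strategy, whose covariance is computed by a Kalman-Bucy filter.

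The optimality proof differs from that of [16]. There, Gaussian inputs are optimal because they maximize entropy. Here the reward contains entropies of both signs, and a message such as a hash leaves a highly non-Gaussian posterior. Our converse instead uses a Gauss-Markov source and its filter as an interpolation. Started from any reachable posterior, they increase the expected reward and approach the Gaussian optimum.

**Paper organization:** Section II gives the model and its state description. Section III turns the key rate into a reward on the state. Section IV shows that Gaussian states maximize this reward. Section V computes the key capacity, Section VI treats the two-encoder problem, and Section VII concludes.

## II. RATE-CONSTRAINED GAUSSIAN SOURCE MODEL

Logarithms are natural, and $\log^+=\max(\log,0)$. Alice, Bob and an eavesdropper observe $A^n$, $B^n$ and $Z^n$, respectively. These are $n$ independent copies of a zero-mean Gaussian triple of vectors with a nonsingular covariance matrix. We assume the Markov chain $A-B-Z$. The variable $Z$ may be absent. The terminals also have independent private randomness $\omega_A$ and $\omega_B$.

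A *protocol* produces a transcript $F=(F_1,\dots,F_J)$ of finite-valued messages, where $J$ is finite but otherwise arbitrary. For odd $j$, the message $F_j$ is a function of $(A^n,\omega_A,F^{j-1})$. For even $j$, it is a function of $(B^n,\omega_B,F^{j-1})$. Alice and Bob then compute keys $K$ and $K'$ in $\{1,\dots,M\}$.

A key rate $R_K$ is *achievable* at discussion rate $R$ if some sequence of protocols satisfies
$$\limsup\frac{H(F)}n\le R,\qquad \liminf\frac{\log M}n\ge R_K,$$
$$\Pr(K\ne K')\to0,\qquad \frac{\log M-H(K|F,Z^n)}{n}\to0 .$$
The capacity $C(R)$ is the supremum of such $R_K$.

### A. The One-Message Scheme

**Proposition 1** ([3], [4]) Let $U$ be jointly Gaussian with the source, with $U-A-(B,Z)$. Then a single message from Alice achieves the key rate $I(U;B)-I(U;Z)$ at discussion rate $I(U;A|B)$.

### B. Canonical Form

Condition on $Z$ and subtract the conditional means. An invertible linear map at each terminal turns $(A,B)$ into $L$ independent unit-variance scalar pairs, with canonical correlations $1>\rho_1\ge\dots\ge\rho_L>0$. Any remaining components are independent of everything else, and we count them as private randomness. We assume $L\ge1$.

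Until Section V-B we omit $Z$, and let $A,B\in\mathbb R^m$ denote a whole block of $m$ such pairs, with correlations $\rho_1,\dots,\rho_m$. Their density has the form
$$\alpha(a,b)=f(a)\,g(b)\exp\Big(\sum_{l=1}^m\kappa_la_lb_l\Big),\qquad \kappa_l=\frac{\rho_l}{1-\rho_l^2}.\tag{2}$$

### C.  The Posterior as a State

Let $\alpha_j$ denote the posterior density of $(A,B)$ given $F^j$. We call a density a *state* if it has the form (2) for some $f,g\ge0$, with finite second moments and finite differential entropy.

*Lemma 1:* Every $\alpha_j$ is a state, with the same coefficients $\kappa_l$ as the source. A message of Alice satisfies $F_j-(A,F^{j-1})-B$, and symmetrically for Bob. Given $(B,F)$, the variable $\omega_B$ is independent of $(A,\omega_A)$. □

*Proof:* We use the rectangle property of protocols. The indicator that $F^j$ takes a given value is a function of $(A,\omega_A)$ times a function of $(B,\omega_B)$. Multiplying the prior by this indicator gives the conditional independence statements. Integrating out $\omega_A$ and $\omega_B$ then gives (2). Finally, $\alpha_j$ is bounded by a constant multiple of the Gaussian prior, so its second moments and entropy are finite. ■

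## III. THE $n$-BLOCK KEY RATE

For a transcript $U$, define
$$x=I(A;U|B),\qquad y=I(B;U|A),\qquad \Delta=I(A;B)-I(A;B|U).\tag{3}$$
The chain rule gives
$$I(A;U)=x+\Delta,\qquad I(B;U)=y+\Delta,\qquad I(A,B;U)=x+y+\Delta.\tag{4}$$

*Lemma 2:* For $U=F$ we have $\Delta\ge0$ and
$$x\le\sum_{j\text{ odd}}H(F_j|F^{j-1}),\qquad y\le\sum_{j\text{ even}}H(F_j|F^{j-1}).\tag{5}$$
For $U=(F,K)$ we have
$$x+y\le H(F)+H(K|K'),\qquad \Delta\ge H(K|F)-H(K|K').\tag{6}$$
□

*Proof:* By Lemma 1, appending a message $F_j$ of Alice leaves $y$ unchanged. It increases $x$ by $I(A;F_j|B,F^{j-1})\le H(F_j|B,F^{j-1})$, and it increases $\Delta$ by $I(B;F_j|F^{j-1})\ge0$. Bob's messages act symmetrically. This proves the claims for $U=F$.

Now append $K$ as one more message of Alice. Then $x$ increases by at most $H(K|B,F)$, and $\Delta$ increases by $H(K|F)-H(K|B,F)$. By Lemma 1,
$$H(K|B,F)=H(K|B,\omega_B,F)\le H(K|K'),$$
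which gives (6). ■

We charge communication at a shadow price $\gamma>0$, parameterized as
$$\gamma=\frac{r^2}{1-r^2},\qquad 0<r<1.\tag{7}$$

*Definition 1:* The *reward* of a state $\alpha$ is
$$\Omega(\alpha)\triangleq\gamma\,[h(A|B)+h(B|A)]-I(A;B),\tag{8}$$
where $(A,B)$ has density $\alpha$. □

If $\alpha_U$ is the posterior given $U$, then (3) gives
$$\Delta-\gamma(x+y)=\mathrm E\,\Omega(\alpha_U)-\Omega(\alpha_0).\tag{9}$$
Maximizing (9) is thus a dynamic program with terminal reward $\Omega$. At each stage, one terminal selects a message, which updates $f$ or $g$ in (2). Any bound on $\Omega$ over all states bounds the value of this program for every horizon $J$.

## IV. THE CAPACITY-ACHIEVING STRATEGY

### A. Gauss-Markov Strategies

Consider one pair with a Gaussian posterior. Its precision matrix has diagonal entries $p,q$ and off-diagonal entry $-\kappa$, so the posterior correlation is $\varrho=\kappa/\sqrt{pq}$.

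Suppose Alice announces $\sqrt s$ times the public estimation error of $A$, plus standard Gaussian noise. The Kalman update is $p\to p+s$. A similar announcement by Bob gives $q\to q+s$. Since $\mathrm{Var}(A|B)=1/p$ and $\mathrm{Var}(B|A)=1/q$, the reward is
$$\Omega=\gamma\log\frac{2\pi e\varrho}{\kappa}+\frac12\log(1-\varrho^2).\tag{10}$$
This expression is maximized at $\varrho=r$. Lowering the correlation from $\rho$ to $\varrho$ gives
$$x+y=\log\frac\rho\varrho,\qquad \Delta=\frac12\log\frac{1-\varrho^2}{1-\rho^2}=k_\rho(x+y),\tag{11}$$
regardless of who speaks and in which order. It remains to show that no non-Gaussian state does better.

### B. The Steady State of the Kalman-Bucy Filter Maximizes the Reward

We use two known identities. Let $X$ have finite second moments, let $N$ be an independent standard Gaussian vector, and let $p_s$ be the density of $X+\sqrt sN$. For $s>0$,
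$$\frac{d}{ds}I(X;\sqrt sX+N)=\frac12\mathrm E\big\|X-\mathrm E[X|\sqrt sX+N]\big\|^2,\tag{12}$$
$$\frac{d}{ds}h(X+\sqrt sN)=\frac12\mathrm E\big\|\nabla\log p_s(X+\sqrt sN)\big\|^2.\tag{13}$$
These are the I-MMSE relation [17] and de Bruijn's identity [18]. Their conditional versions follow by integrating in $s$ and averaging.

*Theorem 1:* [*Gaussian states maximize the reward*] Every state $\alpha$ satisfies
$$\Omega(\alpha)\le\sum_{l=1}^m\Big[\gamma\log\frac{2\pi er}{\kappa_l}+\frac12\log(1-r^2)\Big].\tag{14}$$
□

*Proof:* The plan is to use $\alpha$ as the initial law of a Gauss-Markov source and to observe that source through a white Gaussian channel. We show that the expected reward of the posterior never decreases, and then bound its limit. The monotonicity comes from comparing the optimal estimator with a linear combination of two others, as in the proofs of the entropy power inequality in [18], [19].

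Put $\sigma^2=1-r^2$ and $\kappa=r/\sigma^2$. Multiplying $A_l$ by $\kappa_l/\kappa$ adds $\gamma\log(\kappa_l/\kappa)$ to both sides of (14). We may therefore assume $\kappa_l=\kappa$ for all $l$. After multiplication by $\sigma^2$, inequality (14) becomes
$$\sigma^2\Omega(\alpha)\le m\Big[r^2\log(2\pi e)+\frac{1+r^2}2\log\sigma^2\Big].\tag{15}$$

Let $W$ and $N$ be independent standard Gaussian vectors, independent of $(A,B)$. For $t>0$ define
$$B_t=B+rtA+\sigma\sqrt t\,W,\qquad Y_t=\sqrt t\,A+N.\tag{16}$$
Here $B_t$ is the value at time $t$ of a Gauss-Markov process with drift $rA$. The variable $Y_t$ summarizes a white-noise observation of $A$ over $[0,t]$.

For orientation, suppose the initial state is Gaussian. The Kalman-Bucy filter then gives $p_t=p+t/\sigma^2$ and $1/q_t=1/q+\sigma^2t$, so the posterior correlation tends to $r$. For a general initial state we proceed in four steps.

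*1) The posterior keeps its form.* Let $\phi_s$ be the $\mathcal N(0,s\mathbf I)$ density. Expanding the square gives
$$\phi_{\sigma^2t}(c-b-rta)=\phi_{\sigma^2t}(c-b)\,e^{\kappa a^{\mathrm T}(c-b)-\kappa rt\|a\|^2/2}.$$
Hence the density of $(A,B,B_t,Y_t)$ at $(a,b,c,w)$ is
$$\Big[f(a)e^{-\kappa rt\|a\|^2/2}\phi_1(w-\sqrt ta)\Big]\;e^{\kappa a^{\mathrm T}c}\;\Big[g(b)\phi_{\sigma^2t}(c-b)\Big].\tag{17}$$
The cross term between $a$ and $b$ has cancelled. This has two consequences.

First, $A$ and $B$ are conditionally independent given $(B_t,Y_t)$.

Second, the density of $B_t$ given $A=a$ is proportional to $e^{\kappa a^{\mathrm T}c}g_t(c)$, where $g_t=g*\phi_{\sigma^2t}$. This density is a Gaussian convolution of a probability law, so $g_t$ is positive and smooth. Its score is
$$S=\kappa A+\nabla\log g_t(B_t).\tag{18}$$
As the score of a Gaussian convolution, $S$ is square integrable and has $\mathrm E[S|A]=0$. Since $B_t$ and $Y_t$ are independent given $A$, we also have $\mathrm E[S|A,Y_t]=0$.

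*2) The derivative of the reward.* Define
$$G(t)=h(A|B_t,Y_t)+r^2h(B_t|A)-\sigma^2h(A|Y_t).\tag{19}$$
By (8), this is $\sigma^2$ times the expected reward of the posterior of $(A,B_t)$ given $Y_t$. Let
$$V_0=\mathrm E\|A-\mathrm E[A|Y_t]\|^2,\qquad V=\mathrm E\|A-\mathrm E[A|B_t,Y_t]\|^2 .$$

By the first consequence of (17), the posterior of $A$ given $(B_t,Y_t)$ is unchanged if we also condition on $B$. Given $B$, the pair $(B_t,Y_t)$ amounts to one Gaussian observation of $A$, with signal-to-noise ratio $r^2t/\sigma^2+t=t/\sigma^2$. Therefore
$$h(A|B_t,Y_t)=h(A|B)-I\big(A;\sigma^{-1}\sqrt tA+N\,\big|\,B\big).\tag{20}$$
Also, $h(B_t|A)=h(B+\sigma\sqrt tW|A)$. Applying (12) and (13) to the three terms of (19), we find that $G$ is locally absolutely continuous on $(0,\infty)$, with
$$2G'(t)=-\frac V{\sigma^2}+r^2\sigma^2\,\mathrm E\|S\|^2+\sigma^2V_0\tag{21}$$
for almost every $t$.

*3) The derivative is nonnegative.* Consider the following estimate of $A$ from $(B_t,Y_t)$:
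$$\hat A=\sigma^2\,\mathrm E[A|Y_t]-\sigma^2r\,\nabla\log g_t(B_t).$$
Since $\sigma^2r\kappa=r^2=1-\sigma^2$, equation (18) gives
$$A-\hat A=\sigma^2\big(A-\mathrm E[A|Y_t]+rS\big).$$
The terms $A-\mathrm E[A|Y_t]$ and $S$ are orthogonal, because $\mathrm E[S|A,Y_t]=0$. Thus
$$V\le\mathrm E\|A-\hat A\|^2=\sigma^4\big(V_0+r^2\,\mathrm E\|S\|^2\big).$$
By (21), $G$ is nondecreasing.

*4) The endpoints.* Let $t\to0$. The mutual information in (20) and $I(A;Y_t)$ both vanish, because $A$ has finite second moments. Adding independent noise does not reduce entropy, so $h(B_t|A)\ge h(B|A)$. Hence
$$\liminf_{t\to0}G(t)\ge h(A|B)+r^2h(B|A)-\sigma^2h(A)=\sigma^2\Omega(\alpha).\tag{22}$$

Let $t\to\infty$. The observation in (20) determines $A$ up to noise of variance $\sigma^2/t$ per coordinate. The Gaussian maximum-entropy bound therefore gives
$$h(A|B_t,Y_t)\le\frac m2\log\frac{2\pi e\sigma^2}t,\qquad h(B_t|A)\le\frac m2\log2\pi e\Big(\sigma^2t+\frac{\mathrm E\|B\|^2}m\Big).$$
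For the last term of (19),
$$h(A|Y_t)=\frac m2\log\frac{2\pi e}t+h(A)-h(A+N/\sqrt t).$$
Relative entropy with respect to a Gaussian law is weakly lower semicontinuous, and the second moments of $A+N/\sqrt t$ converge to those of $A$. Hence $\limsup h(A+N/\sqrt t)\le h(A)$.

Substitute these three estimates into (19). The multiples of $\log t$ cancel, because $-1+r^2+\sigma^2=0$. What remains shows that $\limsup_{t\to\infty}G(t)$ is at most the right side of (15). Together with (22) and the monotonicity of $G$, this proves (15). ■

*Corollary 1.1:* Let $\mathsf N(\cdot|\cdot)=e^{2h(\cdot|\cdot)/m}/(2\pi e)$. Every state with $\kappa_l=\kappa$ for all $l$ satisfies
$$e^{-2I(A;B)/m}+\kappa^2\,\mathsf N(A|B)\,\mathsf N(B|A)\le1.\tag{23}$$
□

*Proof:* Put $s^2=\kappa^2\mathsf N(A|B)\mathsf N(B|A)$. Then (14) reads
$$\gamma\log(s/r)-I(A;B)/m\le\tfrac12\log(1-r^2).$$
If $s\ge1$, this fails as $r\to1$. Hence $s<1$, and we take $r=s$. ■

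When $B$ is $A$ plus independent white Gaussian noise, (23) is Shannon's entropy power inequality for that sum. Tilting this joint density by a function of $b$ leads to the setting of Courtade's inequality [10]. Theorem 1 allows both $f$ and $g$ to be arbitrary, which is what an unlimited number of rounds requires.

## V. KEY CAPACITY COMPUTATION

### A. A Bound for Every Protocol

Define
$$\varphi_r(\rho)\triangleq\frac12\log\frac{1-r^2}{1-\rho^2}-\gamma\log\frac\rho r,$$
and note that $\varphi_r(r)=0$.

*Theorem 2:* [*Interactive information tradeoff*] For every transcript $U$ and every $r\in(0,1)$,
$$\Delta-\gamma(x+y)\le\sum_{l=1}^m\varphi_r(\rho_l).\tag{24}$$
If all $\rho_l$ equal $\rho$, then
$$\Delta\le m\,k_\rho\Big(\frac{x+y}m\Big).\tag{25}$$
□

*Proof:* In (9), bound $\Omega(\alpha_U)$ by Lemma 1 and Theorem 1, and evaluate $\Omega(\alpha_0)$ by (10). This gives (24). For (25), choose $r=\rho e^{-(x+y)/m}$. ■

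*Corollary 2.1:* For every protocol and every $r\in(0,1)$,
$$H(K|F)\le\gamma H(F)+(1+\gamma)H(K|K')+\sum_{l=1}^m\varphi_r\big(\max(\rho_l,r)\big).\tag{26}$$
□

*Proof:* A pair with $\rho_l<r$ can be simulated from a pair $(\tilde A_l,B_l)$ with correlation $r$. Alice sets
$$A_l=(\rho_l/r)\tilde A_l+\sqrt{1-\rho_l^2/r^2}\,\xi_l,$$
where $\xi_l$ is private standard Gaussian noise. The protocol is therefore also a protocol for the source with correlations $\max(\rho_l,r)$, and the law of $(F,K,K')$ is unchanged. Apply (6) and (24) to that source with $U=(F,K)$. ■

### B. The Water-Filling Solution

We return to the model of Section II, in which $\rho_1,\dots,\rho_L$ are the canonical correlations of one sample given $Z$.

*Theorem 3:* [*One message achieves the interactive key capacity*] For $R\ge0$, let $r\in(0,\rho_1]$ solve $\sum_{l=1}^L\log^+(\rho_l/r)=R$. Then
$$C(R)=\frac12\sum_{l=1}^L\log^+\frac{1-r^2}{1-\rho_l^2}.\tag{27}$$
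A single message from Alice achieves this rate. For $L=1$, we have $C(R)=k_{\rho_1}(R)$. □

*Proof:* For the converse, condition on a value of $Z^n$. Up to known means, the terminals then hold $nL$ canonical pairs, so (26) applies. Averaging over $Z^n$, and using the fact that conditioning reduces entropy, we obtain
$$H(K|F,Z^n)\le\gamma H(F)+(1+\gamma)H(K|K')+n\sum_{l=1}^L\varphi_r\big(\max(\rho_l,r)\big).$$
Fano's inequality gives $H(K|K')\le\log2+\Pr(K\ne K')\log M$. Hence every achievable rate satisfies
$$R_K\le\gamma R+\sum_{l=1}^L\varphi_r\big(\max(\rho_l,r)\big).$$
By the choice of $r$, the right side equals (27).

For achievability, write Alice's $l$th canonical variable as $c_l^{\mathrm T}(A-\mathrm E[A|Z])$. For each $l$ with $\rho_l>r$, let $U_l=\sqrt{s_l}\,c_l^{\mathrm T}A+N_l$, with independent standard Gaussian noises $N_l$. Choose $s_l$ so that the posterior correlation given $Z$ drops to $r$.

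By (11), $I(U;A|B,Z)=R$, and $I(U;B|Z)$ equals (27). Because $U-A-B-Z$, these two quantities equal $I(U;A|B)$ and $I(U;B)-I(U;Z)$, respectively. Proposition 1 completes the proof. ■

### C. Stationary Sources with Memory

Now let $(A_i,B_i)$ be a stationary Gaussian pair of scalar processes, with $Z$ absent. Assume that its spectral density matrix is rational and positive definite at all frequencies. Assume also that the coherence
$$\rho(\omega)=\frac{|S_{AB}(\omega)|}{\sqrt{S_A(\omega)S_B(\omega)}}$$
is not identically zero.

*Theorem 4:* [*Key capacity with memory*] For $R>0$, let $r$ solve $\frac1{2\pi}\int_{-\pi}^{\pi}\log^+(\rho(\omega)/r)\,d\omega=R$. Then
$$C(R)=\frac1{4\pi}\int_{-\pi}^{\pi}\log^+\frac{1-r^2}{1-\rho(\omega)^2}\,d\omega.\tag{28}$$
□

The right side of (28) is the one-way formula of [5].

*Proof:* The canonical correlations $\rho_{n,l}$ of $(A^n,B^n)$ are at most $\max_\omega\rho(\omega)<1$. Their squares are the eigenvalues of
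$$T_n(S_A)^{-1}T_n(S_{AB})T_n(S_B)^{-1}T_n(S_{BA}),$$
where $T_n(\cdot)$ denotes the Toeplitz matrix of a spectrum. Products and inverses of these matrices are asymptotically equivalent to the Toeplitz matrices of the corresponding products and reciprocals [20]. Hence, for every integer $j\ge1$,
$$\frac1n\sum_l\rho_{n,l}^{2j}\to\frac1{2\pi}\int_{-\pi}^{\pi}\rho(\omega)^{2j}\,d\omega.$$
So the empirical law of the $\rho_{n,l}$ converges weakly to the law of $\rho(\omega)$ for uniform $\omega$. The converse now follows from (26) and Fano's inequality, as in Theorem 3.

For achievability, fix a finite grid of positive levels that avoids the atoms of the limiting law. Alice adds private noise to lower each $\rho_{n,l}$ to the nearest level below it, and discards pairs below the lowest level. Each level $\varrho$ then holds a memoryless scalar source, whose length divided by $n$ converges. Apply Proposition 1 separately to each level, at discussion rate $\log^+(\varrho/r)$ per sample. The total discussion rate is at most $R$. By (11), the total key rate tends to (28) as the grid is refined. ■

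### D. Testing Against Independence

Under the null hypothesis $P$, the samples are independent scalar pairs with correlation $\rho$. Under the alternative $Q$, the two sequences are independent, with the same marginals. The terminals run a protocol with $H(F)\le nR$ under $P$, and one of them then decides. Let $\theta(R)$ be the best type-II error exponent subject to vanishing type-I error. The one-way problem is due to Ahlswede and Csiszár [21], and the interactive problem was studied by Xiang and Kim [22].

*Corollary 2.2:* For any number of rounds,
$$\theta(R)=-\tfrac12\log(1-\rho^2+\rho^2e^{-2R}).$$
□

*Proof:* This is the one-way exponent $\max\{I(U;B):I(U;A)\le R\}$ of [21], evaluated with a Gaussian test channel. Only the converse needs proof.

Append the decision to $F$, which costs at most $\log2$. The kernel from $(A,B)$ to $F$ is the same under both hypotheses, and $Q_{AB|F}$ is a product law by the rectangle property. Hence
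$$I(A;B)=D(P_{ABF}\|Q_{ABF})\ge D(P_F\|Q_F)+I(A;B|F),$$
so $D(P_F\|Q_F)\le\Delta$. By data processing, the exponent is at most $\delta=\limsup\Delta/n$.

By (4), $x+y+\Delta\le nR+\log2$, so (25) gives $\delta\le k_\rho(R-\delta)$. This rearranges to $e^{-2\delta}\ge1-\rho^2+\rho^2e^{-2R}$. ■

## VI. THE TWO-ENCODER RATE REGION WITH FEEDBACK

Let $(A_i,B_i)$ be independent unit-variance scalar pairs with correlation $\rho\in(0,1)$. A decoder observes only the transcript $F$. It must reproduce $A^n$ and $B^n$ with per-sample mean squared errors $D_1$ and $D_2$. Every message is fed back to both encoders, so they run a protocol as in Section II. The rates $R_1$ and $R_2$ bound the two sums in (5), divided by $n$. As usual, we take the closure of the achievable set.

*Theorem 5:* [*Rate-distortion region with feedback*] A tuple $(R_1,R_2,D_1,D_2)$ is achievable if and only if there exist $u,v\ge0$ such that, with $k=k_\rho(u+v)$,
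$$R_1\ge u,\qquad R_2\ge v,\qquad R_1+R_2\ge u+v+k,\tag{29}$$
$$D_1\ge e^{-2(u+k)},\qquad D_2\ge e^{-2(v+k)}.\tag{30}$$
□

*Proof:* For the converse, take $U=F$ and divide $x$, $y$ and $\Delta$ by $n$. Put $z=x+y+\Delta$. By (4), (5) and (25),
$$x\le R_1,\qquad y\le R_2,\qquad z\le R_1+R_2,\qquad 0\le z\le x+y+k_\rho(x+y).$$
By continuity, there is $\tau\in[0,1]$ such that $(u,v)=\tau(x,y)$ satisfies $u+v+k_\rho(u+v)=z$. This gives (29).

Next, (4) gives
$$u+k=z-v\ge z-y=I(A^n;F)/n.$$
The Gaussian rate-distortion bound $D_1\ge e^{-2I(A^n;F)/n}$ then gives the first inequality in (30). The second is symmetric.

For achievability, choose Gaussian test channels $U_1-A-B-U_2$ with $I(A;U_1|B)=u$ and $I(B;U_2|A)=v$. By (4) and (11), $I(A,B;U_1,U_2)=u+v+k$, and the resulting estimation errors are the right sides of (30).

Each encoder quantizes with a random codebook and hashes its index to a uniformly random string. We use the standard Wyner-Ziv and Berger-Tung random coding results [23, Chs. 11, 12]. For any $\epsilon>0$, the following hold with probability tending to one:

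1) Bob recovers Alice's index from $B^n$ and the first $n(u+\epsilon)$ nats of her string.

2) Alice recovers Bob's index from $A^n$ and the first $n(v+\epsilon)$ nats of his string.

3) The decoder recovers both indices from the first $n(I(A;U_1|U_2)+\epsilon)$ nats of Alice's string and the first $n(I(B;U_2)+\epsilon)$ nats of Bob's.

The distortions in 3) approach the estimation errors of the test channels. The prefixes in 3) contain those in 1) and 2), since $I(A;U_1|U_2)\ge u$ and $I(B;U_2)\ge v$. Their total length is $n(u+v+k+2\epsilon)$.

The encoders first send the prefixes in 1) and 2). Through the feedback, each then knows both indices, and hence both strings. The remaining $nk$ nats can be divided between them in any proportion, which yields all of (29). ■

The same test channels attain the sum rate $u+v+k$ without feedback. Feedback therefore does not lower the sum rate, and the sum-rate converse of [13] is a special case of Theorem 5.

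Feedback does enlarge the region. Taking $v=0$, $R_1=u>0$ and $R_2=k_\rho(u)$ gives $D_1=e^{-2(R_1+R_2)}$. Without feedback, Oohama's bound [12] requires the strictly larger distortion $e^{-2R_1}(1-\rho^2+\rho^2e^{-2R_2})$.

## VII. CONCLUSION

For two terminals with Gaussian observations, every protocol keeps the posterior in the family (2). We bounded the reward on this family by following a Gauss-Markov source to the steady state of its Kalman-Bucy filter. The bound does not depend on the number of rounds. It determines the interactive key capacity at all rates, the interactive exponent for testing against independence, and the two-encoder rate-distortion region with feedback.

Two cases are not settled here. If the eavesdropper is not degraded with respect to either terminal, our converse still holds, but we do not show that it is achievable. The proof of Theorem 1 also relies on the Gaussian form of the interaction, so it does not address the conjecture of [7] for binary symmetric sources.
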